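\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\def\<{\langle}
\def\>{\rangle}
\def\n{\nabla}
\def\a{\alpha}
\def\e{\varepsilon}

\begin{document}

\title{Optimal pinching and the topology of compact submanifolds of space forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $1\leq k\leq n/2-1$ we find the optimal bound on the length of the second
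fundamental form, in terms of the mean curvature, that forces the integral
homology of a compact $n$-dimensional submanifold of hyperbolic space to vanish
in degrees $k,\dots,n-k$. The codimension is arbitrary. For the one remaining
value of $k$ we obtain the bound up to an additive constant that is at most two.
An optimal topological sphere theorem follows in every dimension $n\geq3$.
In all three space forms we also strengthen the vanishing of homology to an
isotopy statement, which controls local coefficients and the fundamental group.
\end{abstract}

\section{Introduction}

How much of the topology of a compact submanifold of a space form is decided by
the size of its second fundamental form? Lawson and Simons \cite{LS} deformed
cycles in a submanifold of a sphere along gradients of linear functions, and
found that a small second fundamental form leaves no room for area minimizing
cycles. Their method was carried over to Euclidean space in \cite{X,HW}, and it
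led to the sphere theorem of Shiohama and Xu \cite{SX}. In these two ambient
spaces the best pinching is known. Our purpose is to find it in hyperbolic
space, and to sharpen the topological conclusion in all three.

Let $\Q_c^{n+m}$, with $c=0,1,-1$ and $m\geq1$, stand for $\R^{n+m}$,
$\Sf^{n+m}$, $\Hy^{n+m}$. For an isometric immersion
$f\colon M^n\to\Q_c^{n+m}$ with second fundamental form $\a_f$, we write
$S=\|\a_f\|^2$, $\Hv=(\tr\a_f)/n$, $H=\|\Hv\|$ and
$\Phi=\a_f-\<\cdot,\cdot\>\Hv$. Manifolds are connected and without boundary,
but need not be orientable. For an integer $1\leq k\leq n/2$ and any real $c$
with $H^2+c\geq0$, the customary pinching function is
$$
a(n,k,H,c)=nc+\frac{n^3H^2}{2k(n-k)}
-\frac{n(n-2k)}{2k(n-k)}H\sqrt{n^2H^2+4ck(n-k)}.
$$

Vlachos \cite{V1} proved, for $c\geq0$, $n\geq5$ and $k\geq2$, that a compact
oriented submanifold with $S\leq a(n,k,H,c)$ either has no integral homology in
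degrees $k,\dots,n-k$ or is a standard product of spheres. In hyperbolic space
his theorem rests on work of Fu and Xu \cite{FX}, and it requires
$H\geq\sqrt3$ and $S\leq a(n,k,H,-3)$. Under the weaker conditions $H\geq1$ and
$S\leq a(n,k,H,-1)$, Onti and Vlachos \cite{OV} showed that the Betti numbers
in these degrees vanish (for $k=n/2$, if the inequality is strict somewhere).
For $k=1$, $n\geq6$ and strict inequalities, Lei and Xu \cite{LX} showed that
$M^n$ is diffeomorphic to a sphere. Related results appear in \cite{DV,V2,V3}.

The value $a(n,k,H,-1)$ is attained by the tubes around a totally geodesic
$\Hy^k$ in $\Hy^{n+1}$, and so it looks like the natural limit. These tubes,
however, are not compact. Our condition comes instead from the products
$\Sf^j(R)\times\Sf^{n-j}(r)$, embedded in the standard way in a geodesic sphere
of $\Hy^{n+2}$. They have
$$
S=n+\frac{j}{R^2}+\frac{n-j}{r^2},\qquad
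n^2H^2=n^2+\frac{j^2}{R^2}+\frac{(n-j)^2}{r^2},
$$
and therefore
\begin{equation}\label{ex}
(n-k)S-n^2H^2+nk=\frac{j(n-k-j)}{R^2}+\frac{(n-j)(j-k)}{r^2}.
\end{equation}
Taking $j=k$ and $R\to\infty$, we are led to the pinching condition
\begin{equation}\label{pin}
S\leq\frac{n^2H^2-k(n+\e)}{n-k},\qquad
\e=\begin{cases}
0&\text{if } n\geq2k+2\text{ or }n=3,\\
1&\text{if } n=2k+1\geq5,\\
2&\text{if } n=2k.
\end{cases}\tag{$\ast$}
\end{equation}
The correction $\e$ comes from the proof, and is present only for
$k=\lfloor n/2\rfloor$.

To state the conclusion, take a smooth triangulation of $M^n$. Let $K_p$ be its
$p$-skeleton, and let $Z_q$ be the dual $q$-skeleton in the barycentric
subdivision. Then $U_p=M^n\smallsetminus Z_{n-p-1}$ is an open regular
neighborhood of $K_p$. We call $M^n$ \emph{$k$-compressible} if, for every
smooth triangulation, each compact subset of $U_{n-k}$ is carried into
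$U_{k-1}$ by some homeomorphism isotopic to the identity. Such a manifold is
covered by two open regular neighborhoods of $(k-1)$-dimensional polyhedra.

\begin{theorem}\label{th1}
Let $f\colon M^n\to\Hy^{n+m}$, $n\geq3$, be an isometric immersion of a compact
manifold that satisfies \eqref{pin} everywhere for an integer $1\leq k\leq n/2$.
Then $M^n$ is $k$-compressible. In particular, for every local coefficient
system $L$,
\begin{equation}\label{hom}
\begin{gathered}
H_p(M^n;L)=0=H^p(M^n;L)\quad\text{for all } k\leq p\leq n-k,\\
\text{and } H_{k-1}(M^n;\Z)\text{ is free abelian.}
\end{gathered}
\end{equation}
\end{theorem}

When $\e=0$, the bound is optimal at every value $H_0>1$ of the mean curvature.
Indeed, take $j=k$ and $R$ large in \eqref{ex}, and choose $r$ so that $H=H_0$.
The resulting product has $H_k\neq0$ and exceeds the bound by
$k(n-2k)/((n-k)R^2)$, which is as small as we like. The range of degrees is
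optimal too, since the products with $j=k-1\geq1$ and small $r$ satisfy
\eqref{pin}.

By Lemma \ref{comp} below, the hyperbolic hypothesis of \cite{V1} implies
$S\leq(n^2H^2-3nk)/(n-k)$. Thus Theorem \ref{th1} weakens that hypothesis for
all $n$ and $k$. The same lemma shows that, when $\e=0$ and $H>1$, our bound is
strictly larger than $a(n,k,H,-1)$. In that case even the tubes around $\Hy^k$,
which carry a parallel $k$-form, satisfy \eqref{pin} strictly.

We do not know whether $\e$ can be dropped. For $n=2k$ one would have to exclude
the products in \eqref{ex}. In both remaining cases only torsion is at stake.
For $n=2k$ this is the result of \cite{OV} quoted above, because
$a(n,n/2,H,-1)=2nH^2-n$. For $n=2k+1$ we prove the following.

\begin{proposition}\label{betti}
Let $f\colon M^n\to\Hy^{n+m}$, $n=2k+1\geq5$, be an isometric immersion of a
compact manifold with $S\leq(n^2H^2-nk)/(n-k)$ everywhere. Then the Betti
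numbers $b_k(M)$ and $b_{k+1}(M)$ vanish.
\end{proposition}

In the other two space forms we keep the sharp hypothesis of
\cite[Theorem 1]{V1}, drop orientability and strengthen the conclusion. Here
$\mathbb T^n_p(r)=\Sf^p(r)\times\Sf^{n-p}(\sqrt{1-r^2})\subset\Sf^{n+1}$.

\begin{theorem}\label{th2}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq5$, $c\in\{0,1\}$, be an isometric
immersion of a compact manifold with $S\leq a(n,k,H,c)$ everywhere for an
integer $2\leq k\leq n/2$. Then either $M^n$ is $k$-compressible, and hence
satisfies \eqref{hom}, or $S=a(n,k,H,c)$ everywhere and $f$ is one of the
following standard embeddings:
\begin{itemize}
\item[(i)] $\mathbb T^n_p(\sqrt{p/n})$, $k\leq p\leq n/2$, in a totally
geodesic $\Sf^{n+1}$, with $c=1$.
\item[(ii)] $\mathbb T^n_k(r)$, $r>\sqrt{k/n}$, in a totally geodesic
$\Sf^{n+1}$, with $c=1$.
\item[(iii)] $\Sf^k(r_1)\times\Sf^k(r_2)$ in a round $(n+1)$-sphere of
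$\Q_c^{n+m}$, with $n=2k$.
\end{itemize}
\end{theorem}

Behind Theorem \ref{th1} lies a M\"obius invariant statement. If
$\hat g=e^{2\sigma}g$ is conformal to the induced metric $g$, we put
$\|\Phi\|^2_{\hat g}=e^{-2\sigma}\|\Phi\|^2$. This function is unchanged by
conformal changes of the ambient metric.

\begin{theorem}\label{th3}
Let $f\colon M^n\to\Q_c^{n+m}$ be an immersion of a compact manifold and let
$1\leq k\leq n/2-1$ be an integer. If some metric $\hat g$ conformal to the
induced one has scalar curvature
$$
\Scal_{\hat g}\geq\frac{n(n-k-1)}{k}\,\|\Phi\|^2_{\hat g},
$$
then $M^n$ is $k$-compressible.
\end{theorem}

The case $k=1$ of Theorem \ref{th1} is an optimal sphere theorem.

\begin{corollary}\label{cor1}
A compact manifold $M^n$, $n\geq3$, isometrically immersed in $\Hy^{n+m}$ with
$S\leq(n^2H^2-n)/(n-1)$ is homeomorphic to $\Sf^n$.
\end{corollary}

Unlike \cite{LX}, we do not determine the smooth structure in general. The next
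consequence removes the finiteness of the fundamental group from
\cite[Corollary 4]{V1}.

\begin{corollary}\label{cor2}
Let $n\geq5$ and let $f$ satisfy the hypotheses of Theorem \ref{th1} or Theorem
\ref{th2} for $k=2$. Unless $f$ is as in part $(i)$ or $(ii)$ of Theorem
\ref{th2}, the group $\pi_1(M^n)$ is free. If moreover $M^n$ is orientable, then
it is homeomorphic to $\Sf^n$ or to a connected sum of copies of
$\Sf^1\times\Sf^{n-1}$.
\end{corollary}

The proof views a hyperbolic submanifold as a Euclidean one and runs the
Lawson--Simons argument with a weight. Several of its ideas are borrowed.
Elworthy and Rosenberg \cite{ER} replaced the pointwise Lawson--Simons
inequality by the positivity of a Schr\"odinger operator, and obtained homology
and homotopy vanishing from stochastic flows. Theorem \ref{crit} is an
elementary isotopy version of their criterion. That maps of small volume can be
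pushed to a lower skeleton is a principle used by White \cite{W}, and the
argument with dual skeleta is due to Stallings \cite{St}. A conformal change of
the ambient metric gave the sharp hyperbolic Reilly inequality in \cite{EI}, and
a different conformal criterion against stable minimal submanifolds appears in
\cite{Ch}.

\section{The pinching condition}

Let $P\subset T_xM$ be a $p$-plane and put $q=n-p$. Choose an orthonormal basis
with $e_1,\dots,e_p\in P$. The index $i$ will range over $1,\dots,p$ and $j$
over $p+1,\dots,n$. Set
$$
\eta_1=\frac1p\sum_i\a_f(e_i,e_i),\qquad
\eta_2=\frac1q\sum_j\a_f(e_j,e_j),\qquad
\beta^2=\sum_{i,j}\|\a_f(e_i,e_j)\|^2.
$$
The Lawson--Simons quantity is
$$
\Theta_f(P)=2\beta^2-pq\<\eta_1,\eta_2\>=\Theta_f(P^\perp).
$$
We first prove the topological criterion, and then relate it to the pinching
conditions. Our sign convention is $\Delta=\dv\n$.

\begin{theorem}\label{crit}
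Let $F\colon M^n\to\R^N$ be an isometric immersion of a compact manifold and let
$1\leq k\leq n/2$. Assume that for each $k\leq p\leq n-k$ there is a smooth
function $u>0$ such that
\begin{equation}\label{LS}
\Delta u+\Theta_F(P)u\leq0\tag{$\ast\ast$}
\end{equation}
for every tangent $p$-plane $P$, and that at some point the inequality is strict
for all $p$-planes. Then $M^n$ is $k$-compressible.
\end{theorem}

\begin{proof}
Fix a smooth triangulation and an integer $k\leq p\leq n-k$.

\emph{Step 1: we may assume that \eqref{LS} is strict everywhere.}
Let $\Theta_p(x)$ be the maximum of $\Theta_F$ over the $p$-planes at $x$. The
continuous function $h=-\Delta u-\Theta_pu$ is nonnegative and not identically
zero. Choose a smooth $h_0\not\equiv0$ with $0\leq h_0\leq h$, and let
$\delta>0$ be the mean value of $uh_0$. The equation
$\dv(u^2\n v)=uh_0-\delta$ has a smooth solution, and after adding a constant
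$v\geq0$. Then $\tilde u=u(1+v)$ satisfies
$$
\Delta\tilde u+\Theta_p\tilde u=-h(1+v)+h_0-\delta/u<0.
$$

\emph{Step 2: the averaged second variation.}
Let $E_1,\dots,E_N$ be an orthonormal basis of $\R^N$. Denote by $X_l$ and
$\xi_l$ the tangent and normal parts of $E_l$, and by $\varphi^l_t$ the flow of
$X_l$. Then $B_l=\n X_l$ is the shape operator $A_{\xi_l}$, and
$\n^\perp_Y\xi_l=-\a_F(Y,X_l)$. Let $J_l(t)$ be the Jacobian of $\varphi^l_t$
on a $p$-plane $P\subset T_xM$, and let $\pi_t$ be the orthogonal projection
onto $d\varphi_t^l(P)$. Along the flow line we have
$$
(\log J_l)'=\tr(\pi_tB_l),\qquad
\pi_t'=(I-\pi_t)B_l\pi_t+\pi_tB_l(I-\pi_t).
$$
Hence $J_l'(0)=p\<\eta_1,\xi_l\>$ and
$$
J_l''(0)=p^2\<\eta_1,\xi_l\>^2+\tr(\pi_0\n_{X_l}B_l)
+2\sum_{i,j}\<B_le_i,e_j\>^2.
$$
Now sum over $l$. Every expression that is bilinear in $X_l(x)$ and $\xi_l(x)$
sums to zero. In particular,
$$
\sum_l\n_{X_l}B_l=\sum_l\big((\n_{X_l}A)_{\xi_l}-A_{\a_F(X_l,X_l)}\big)
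=-A_{n\Hv}.
$$
Since $n\Hv=p\eta_1+q\eta_2$, we obtain $\sum_lJ_l''(0)=\Theta_F(P)$. For the
same reason $\sum_lX_l(u)J_l'(0)=0$ and $\sum_lX_lX_lu=\Delta u$. Thus
$$
\sum_l\frac{d^2}{dt^2}\Big|_{t=0}u(\varphi^l_t(x))J_l(t)
=\Delta u+\Theta_F(P)u<0.
$$

\emph{Step 3: shrinking the skeleton.}
The bundle of $p$-planes is compact. By Taylor's formula there are $t>0$ and
$\lambda<1$ such that, for all $x$ and $P$,
$$
\frac1{2N}\sum_{l,\pm}u(\varphi^l_{\pm t}(x))J_l(\pm t)\leq\lambda u(x).
$$
Let $\vol_p$ denote $p$-dimensional Hausdorff measure, and let $Y$ be the image
of $K_p$ under a diffeomorphism. Integrating over $Y$, we see that one of the
$2N$ maps $\varphi^l_{\pm t}$ reduces $\int_Yu\,d\vol_p$ at least by the factor
$\lambda$. By iteration, there are diffeomorphisms $\varphi$ isotopic to the
identity with $\vol_p(\varphi(K_p))$ arbitrarily small.

\emph{Step 4: missing the dual skeleton.}
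Put $\psi_s=\varphi^1_{s_1}\circ\dots\circ\varphi^N_{s_N}$ for $s\in\R^N$. The
fields $X_l$ span every tangent space. So there is a closed ball $B$ centered at
$0$ on which $s\mapsto\psi_s(x)$ is a submersion for every $x$. Let
$\zeta\colon D\to M^n$ be one of the finitely many smooth $(n-p)$-simplices that
make up $Z_{n-p}$, and set $G(s,z)=\psi_s(\zeta(z))$. The compact set
$B\times D$ is covered by finitely many bounded bi-Lipschitz charts in which $G$
is the projection $\R^n\times\R^{N-p}\to\R^n$. Hence
$\vol_N(G^{-1}(Y))\leq C\vol_p(Y)$ for all compact $Y\subset M^n$, with $C$
independent of $Y$. Projecting to $B$ and summing over the simplices gives
$$
\vol_N\{s\in B:\psi_s(Z_{n-p})\cap Y\neq\emptyset\}\leq C'\vol_p(Y).
$$
Take $Y=\varphi(K_p)$ with $C'\vol_p(Y)<\vol_N(B)$. Then for some $s$ the map
$\varphi_p=\psi_s^{-1}\circ\varphi$ sends $K_p$ into
$M^n\smallsetminus Z_{n-p}=U_{p-1}$.

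\emph{Step 5: conclusion.}
Every $n$-simplex of the barycentric subdivision is the join of a face in $K_p$
and a face in $Z_{n-p-1}$. Sliding along the join segments, we can isotope any
compact subset of $U_p$ into any neighborhood of $K_p$, in particular into
$\varphi_p^{-1}(U_{p-1})$. Composing with $\varphi_p$ carries it into $U_{p-1}$.
It remains to apply this successively for $p=n-k,\dots,k$.
\end{proof}

Put $\gamma_p=|n-2p|\sqrt{n/(p(n-p))}$. Then $\gamma_p<\gamma_k$ for
$k<p<n-k$, and $\gamma_{n-k}=\gamma_k$. The first part of the next lemma is
standard; see \cite{V1}.

\begin{lemma}\label{comp}
Let $H^2+c\geq0$. Then $S\leq a(n,k,H,c)$ is equivalent to
\begin{equation}\label{quad}
\|\Phi\|^2+\gamma_kH\|\Phi\|\leq n(H^2+c),
\end{equation}
and the cases of equality correspond. If $c<0$, then
$$
a(n,k,H,c)\leq\frac{n^2H^2+cnk}{n-k},
$$
and this is strict if $k<n/2$ and $H^2+c>0$.
\end{lemma}

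\begin{proof}
Solving the quadratic equation $t^2+\gamma_kHt=n(H^2+c)$ shows that its
nonnegative root satisfies $t^2=a(n,k,H,c)-nH^2$. This gives the first claim,
since $\|\Phi\|^2=S-nH^2$. With $t=x\sqrt{nk/(n-k)}$ the equation becomes
$$
kx^2+(n-2k)Hx=(n-k)(H^2+c).
$$
If $c<0$ this forces $x<H$. Hence $x^2\leq H^2+c$, strictly if $(n-2k)x>0$, and
this is the second claim.
\end{proof}

\begin{proposition}\label{alg}
Let $f\colon M^n\to\Q_c^{n+m}$, $n\geq3$, be an isometric immersion, and let
$P\subset T_xM$ be a $p$-plane with $1\leq k\leq p\leq n-k$.
\begin{itemize}
\item[(i)] We have
$$
2\Theta_f(P)\leq(n-k)S-n^2H^2-p(q-k)\|\eta_1\|^2-q(p-k)\|\eta_2\|^2.
$$
\item[(ii)] Let $n\geq5$, $k\geq2$, $c\geq0$ and $S\leq a(n,k,H,c)$ at $x$. Then
$\Theta_f(P)\leq cpq$. If equality holds, then $S=a(n,k,H,c)$ at $x$,
$\<\eta_1,\eta_2\>=-c$ and
\begin{equation}\label{block}
\a_f(X,Y)=\<\pi X,Y\>\eta_1+\<(I-\pi)X,Y\>\eta_2,
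\end{equation}
where $\pi$ is the orthogonal projection onto $P$. If in addition $k<n/2$,
$p\leq n/2$, $H\neq0$ and $\eta_1\neq\eta_2$, then $p=k$ and $\eta_1-\eta_2$ is
a negative multiple of $\Hv$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\rho^2$ be the sum of the squared norms of the traceless parts of $\a_f$ on
$P$ and on $P^\perp$. Then
$$
S=2\beta^2+\rho^2+p\|\eta_1\|^2+q\|\eta_2\|^2,\qquad
n^2H^2=\|p\eta_1+q\eta_2\|^2.
$$
Hence the right side of $(i)$ minus the left side equals
$2(n-k-2)\beta^2+(n-k)\rho^2$, which is nonnegative.

For $(ii)$ put $w=\eta_1-\eta_2$, so that $\eta_1=\Hv+\frac qnw$ and
$\eta_2=\Hv-\frac pnw$. Then $\|\Phi\|^2=2\beta^2+\rho^2+\frac{pq}n\|w\|^2$ and
$$
\frac n{pq}\Theta_f(P)-nc
=\frac{2n}{pq}\beta^2+\frac{pq}n\|w\|^2-(q-p)\<\Hv,w\>-n(H^2+c).
$$
As $pq>n$, the first two terms on the right add up to at most $\|\Phi\|^2$, with
equality only if $\beta=\rho=0$. Moreover,
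\begin{equation}\label{lin}
-(q-p)\<\Hv,w\>\leq|q-p|H\|w\|\leq\gamma_pH\|\Phi\|\leq\gamma_kH\|\Phi\|.
\end{equation}
So \eqref{quad} yields $\Theta_f(P)\leq cpq$. In the case of equality,
\eqref{quad} and \eqref{lin} are equalities and $\beta=\rho=0$. The latter gives
\eqref{block} and $\<\eta_1,\eta_2\>=-c$. Under the additional assumptions the
last term of \eqref{lin} is positive, and the final claim follows.
\end{proof}

We now bring in the conformal structure. For an immersion into a space form and
a metric $\hat g$ conformal to the induced one, define
$$
V_{\hat g}=\frac1{n-1}\Big(\Scal_{\hat g}
-\frac{n(n-k-1)}k\|\Phi\|_{\hat g}^2\Big).
$$
The induced metric $g$ itself has $\Scal_g=n(n-1)c+n^2H^2-S$, and so
\begin{equation}\label{V}
V_g=nc+\frac{n^2H^2-(n-k)S}k.
\end{equation}
In particular, for $c=-1$ the condition \eqref{pin} says exactly that
$V_g\geq\e$.

\begin{lemma}\label{conf}
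Let $F\colon M^n\to\R^N$, $n\geq3$, be an immersion with induced metric $g$, and
let $\hat g=e^{2\sigma}g$. With derivatives and norms taken in $g$, we have for
every real $t$
\begin{equation}\label{cl}
e^{-t\sigma}\Delta e^{t\sigma}
=\frac t2\big(V_g-e^{2\sigma}V_{\hat g}+(2t+2-n)\|\n\sigma\|^2\big).
\end{equation}
Consequently, $u=e^{k\sigma}$ satisfies, for every $p$-plane $P$ with
$k\leq p\leq n-k$,
\begin{equation}\label{key}
\begin{split}
\frac{2}{u}\big(\Delta u+\Theta_F(P)u\big)\leq{}&
k\big((2k+2-n)\|\n\sigma\|^2-e^{2\sigma}V_{\hat g}\big)\\
&-p(q-k)\|\eta_1\|^2-q(p-k)\|\eta_2\|^2.
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
The transformation law of the scalar curvature gives
$$
e^{2\sigma}V_{\hat g}=V_g-2\Delta\sigma-(n-2)\|\n\sigma\|^2.
$$
Since $e^{-t\sigma}\Delta e^{t\sigma}=t\Delta\sigma+t^2\|\n\sigma\|^2$, we
obtain \eqref{cl}. By \eqref{V} we have $(n-k)S-n^2H^2=-kV_g$. So \eqref{key}
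follows from part $(i)$ of Proposition \ref{alg} and \eqref{cl} with $t=k$.
\end{proof}

\section{Proofs of the main results}

We begin with the topological meaning of compressibility.

\begin{lemma}\label{top}
Let $M^n$, $n\geq3$, be compact and $k$-compressible. Then \eqref{hom} holds. If
$k=1$, then $M^n$ is homeomorphic to $\Sf^n$. If $k=2$, then $\pi_1(M^n)$ is
free and $\pi_p(M^n)=0$ for $2\leq p\leq n-2$.
\end{lemma}

\begin{proof}
Since $U_{k-1}$ deformation retracts onto $K_{k-1}$, the inclusion
$\iota\colon K_{n-k}\to M^n$ is homotopic to a map into $K_{k-1}$. It therefore
induces zero on homology and cohomology with local coefficients in degrees
$p\geq k$. In degrees $p\leq n-k$ it is surjective on homology and injective on
cohomology. This proves the vanishing. The torsion of $H_{k-1}(M^n;\Z)$ is that
of $H^k(M^n;\Z)=0$.

Let $k=1$. Choose an open ball $O$ with connected complement that contains the
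finite set $Z_0$. Some homeomorphism carries $M^n\smallsetminus O$ into a
component of $U_0$, which is an open cell. So $M^n$ is a union of two open
cells. By the generalized Schoenflies theorem of Brown \cite{Br}, a compact
manifold with this property is a topological sphere.

Let $k=2$, so that $n\geq4$. Then $\iota$ induces an isomorphism of fundamental
groups, and this factors through the free group $\pi_1(K_1)$. Thus $\pi_1(M^n)$
embeds in a free group and is free. Taking $L=\Z[\pi_1(M^n)]$ shows that the
universal cover has no homology in degrees $2,\dots,n-2$, and the Hurewicz
theorem applies.
\end{proof}

We shall use twice that a compact Euclidean submanifold has a definite shape
operator at a point farthest from the origin. At such a point
$\eta_1\neq0\neq\eta_2$ for every plane $P$.

\begin{proposition}\label{prod}
Let $F\colon M^n\to\R^N$ be an isometric immersion of a compact manifold, and
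let $2\leq p\leq n-2$. Suppose that at each point $\a_F$ has the form
\eqref{block} for some $p$-plane $P$, with $\<\eta_1,\eta_2\>=0$. Then $F$ is a
standard embedding of $\Sf^p(1/\|\eta_1\|)\times\Sf^{n-p}(1/\|\eta_2\|)$ in an
affine subspace $\R^{n+2}$, centered at the point
$$
z=F+\eta_1/\|\eta_1\|^2+\eta_2/\|\eta_2\|^2.
$$
\end{proposition}

\begin{proof}
Let $\{A_\nu\}$ be the shape operators of an orthonormal normal basis. The
function
$$
d=\det\sum_\nu A_\nu^2=\|\eta_1\|^{2p}\|\eta_2\|^{2q}
$$
is continuous, and the open set $\Omega=\{d>0\}$ is nonempty. Near a point of
$\Omega$, the planes $P$ and $P^\perp$ are the two eigenspaces of the shape
operator of a suitable smooth normal field. So $P,\eta_1,\eta_2$ can locally be
chosen smooth. With $w=\eta_1-\eta_2$ we have
$$
(\n_Z\a_F)(X,Y)=\<\pi X,Y\>\n^\perp_Z\eta_1
+\<(I-\pi)X,Y\>\n^\perp_Z\eta_2+\<(\n_Z\pi)X,Y\>w,
$$
and $\n_Z\pi$ interchanges $P$ and $P^\perp$. By the Codazzi equation this
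tensor is symmetric in its three arguments.

For orthonormal $X,X'\in P$, the symmetry in $(X,X',X')$ gives
$\n_X^\perp\eta_1=0$. Likewise $\n_Y^\perp\eta_2=0$ for $Y\in P^\perp$. For
arbitrary $X,X'\in P$ and $Y\in P^\perp$, the symmetry in $(Y,X,X')$ gives
$$
\<X,X'\>\n^\perp_Y\eta_1=\<(\n_X\pi)Y,X'\>w.
$$
Here $\<\n^\perp_Y\eta_1,\eta_2\>=-\<\eta_1,\n_Y^\perp\eta_2\>=0$, whereas
$\<w,\eta_2\>\neq0$. Hence $\n_X\pi=0$ and $\n_Y^\perp\eta_1=0$. Exchanging the
roles of $P$ and $P^\perp$, we conclude that $\pi,\eta_1,\eta_2$ are parallel.
Thus $d$ is locally constant on $\Omega$, and so $\Omega=M^n$.

On the universal cover, $\pi,\eta_1,\eta_2$ are globally defined, and
$$
d\eta_1=-\|\eta_1\|^2F_*\pi,\qquad d\eta_2=-\|\eta_2\|^2F_*(I-\pi).
$$
It follows that $z$ is constant, and that the orthogonal subspaces
$F_*P\oplus\R\eta_1$ and $F_*P^\perp\oplus\R\eta_2$ of $\R^N$ are constant.
Therefore the lift of $F$ is a local isometry, hence a covering, onto the stated
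product of spheres. The product is simply connected, so the lift is injective.
Thus $M^n$ is its own universal cover and $F$ is the standard embedding.
\end{proof}

From now on, $\Hy^{n+m}$ is the upper half-space $\{y>0\}$ with the metric
$y^{-2}g_{\rm Eucl}$. Dimension three needs a separate argument. It uses the
Fenchel--Borsuk theorem \cite{Bo}: a closed curve in Euclidean space has total
curvature at least $2\pi$, with equality only for plane convex curves.

\begin{proposition}\label{three}
If $f\colon M^3\to\Hy^{3+m}$ is an isometric immersion of a compact manifold
with $2S\leq9H^2-3$, then $M^3$ is simply connected.
\end{proposition}

\begin{proof}
Suppose not. Let $\gamma\colon[0,L]\to M^3$ be a shortest closed geodesic in a
nontrivial free homotopy class, with unit tangent $T$. Take $P=\R T$, so that
$\eta_1$ is the curvature vector of $f\circ\gamma$. Part $(i)$ of Proposition
\ref{alg} gives $4\<\eta_1,\eta_2\>\geq3+\|\eta_1\|^2+4\beta^2$. By the Gauss
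equation,
\begin{equation}\label{ric}
\Ric(T)=2\<\eta_1,\eta_2\>-2-\beta^2\geq\tfrac12(\|\eta_1\|^2-1)+\beta^2.
\end{equation}

The function $h=\log y$ has unit hyperbolic gradient $e$ and Hessian
$dh\otimes dh-\<\cdot,\cdot\>$. Along the curve, $h''=\<\eta_1,e\>-1+h'^2$. Put
$\chi=\|\eta_1-e+h'f_*T\|$. By the conformal change formula for curvature,
$\ell=\int_0^L\chi\,ds$ is the Euclidean total curvature of $f\circ\gamma$. So
$\ell\geq2\pi$. Also $\|\eta_1\|^2-1=\chi^2+2h''-h'^2$. With $\psi=e^{-h/2}$, an
integration by parts gives
\begin{equation}\label{hill}
\int_0^L(\|\eta_1\|^2-1)\psi^2\,ds=\int_0^L(\chi^2\psi^2+4\psi'^2)\,ds.
\end{equation}

Diagonalize the holonomy of the complexified normal bundle of $\gamma$ in $M^3$.
This gives a parallel unitary frame $E_1,E_2$ with
$E_j(L)=e^{i\theta_j}E_j(0)$ and $|\theta_j|\leq\pi$. Let
$\tau(s)=\ell^{-1}\int_0^s\chi$. The fields $\psi e^{-i\theta_j\tau}E_j$ are
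periodic, so the Hermitian extension of the index form is nonnegative on them.
Adding the two inequalities and using \eqref{ric} and \eqref{hill}, we find
\begin{align*}
0&\leq\int_0^L\Big(2\psi'^2+\frac{\theta_1^2+\theta_2^2}{\ell^2}\chi^2\psi^2
-\Ric(T)\psi^2\Big)ds\\
&\leq\int_0^L\Big(\Big(\frac{\theta_1^2+\theta_2^2}{\ell^2}-\frac12\Big)\chi^2
-\beta^2\Big)\psi^2ds.
\end{align*}
Hence $\ell=2\pi$, $|\theta_1|=|\theta_2|=\pi$ and $\beta\equiv0$.

The last equality means that the $f_*E_j$ are parallel normal fields along
$f\circ\gamma$ in $\Hy^{3+m}$. The normal holonomy of a closed curve is
conformally invariant. It is trivial here, because $\ell=2\pi$ makes the curve
planar in the Euclidean sense. So $e^{i\theta_j}=1$, a contradiction.
\end{proof}

\noindent\emph{Proof of Theorem \ref{th3}:}
Using the half-space model, or stereographic projection from a point outside
$f(M^n)$, we regard $f$ as an immersion $F$ into $\R^{n+m}$, with induced metric
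$g$. The given metric is $\hat g=e^{2\sigma}g$, and the hypothesis is
$V_{\hat g}\geq0$. Since $n\geq2k+2$, inequality \eqref{key} shows that
$u=e^{k\sigma}$ satisfies \eqref{LS} for all $k\leq p\leq n-k$. At a point where
$F$ has a definite shape operator the inequality is strict for every $P$,
because $(q-k)+(p-k)>0$. Theorem \ref{crit} now applies.\qed
\vspace{1.5ex}

\noindent\emph{Proof of Theorem \ref{th1}:}
Let $F$ be $f$ regarded as a Euclidean immersion, with induced metric $g$. The
metric induced by $f$ is $\hat g=e^{2\sigma}g$ with $\sigma=-\log y$, and
\eqref{pin} says that $V_{\hat g}\geq\e$. We distinguish three cases.

\emph{Case $n\geq2k+2$.} This is contained in Theorem \ref{th3}.

\emph{Case $4\leq n\leq2k+1$.} Here $\e=2k+2-n>0$. Also
$\|\n\sigma\|^2=e^{2\sigma}\|\n y\|^2$, and $\|\n y\|\leq1$ in the metric $g$.
Thus the right side of \eqref{key} is at most $k\e e^{2\sigma}(\|\n y\|^2-1)$.
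This is nonpositive, and it is negative at a critical point of $y$ on $M^n$.
Theorem \ref{crit} applies.

\emph{Case $n=3$.} By Proposition \ref{three} and Perelman's solution of the
Poincar\'e conjecture \cite{MT}, we have $M^3\cong\Sf^3$. A sphere is
$1$-compressible, since dilations shrink any compact proper subset into any
given ball.

Finally, \eqref{hom} follows from Lemma \ref{top}.\qed
\vspace{1.5ex}

\noindent\emph{Proof of Proposition \ref{betti}:}
Passing to a double cover, we may assume that $M^n$ is oriented. By duality it
suffices to show that $b_k(M)=0$. Choose the half-space model so that $y$ is not
constant on $M^n$, and let $F,g,\sigma,\hat g$ be as in the previous proof. Then
$V_{\hat g}\geq0$. Below, $H$ and $\Phi$ refer to $F$.

By \cite{OV}, the Bochner operator of a Euclidean submanifold on $k$-forms,
$k\leq n/2$, is bounded below by
$$
\frac{k(n-k)}n\big(nH^2-\gamma_kH\|\Phi\|-\|\Phi\|^2\big).
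$$
Writing $\|\Phi\|=x\sqrt{nk/(n-k)}$, we have $V_g=n(H^2-x^2)$, and the bound
equals $\frac k2V_g+\frac k2(n-2k)(H-x)^2\geq\frac k2V_g$.

Suppose that $\omega\neq0$ is a $g$-harmonic $k$-form, and put
$\phi=\|\omega\|$. The refined Kato inequality \cite{CGH} states that
$\|\n\omega\|^2\geq(1+\frac1{n-k})\|\n\phi\|^2$. By the Bochner formula,
$$
\phi\Delta\phi\geq\frac1{k+1}\|\n\phi\|^2+\frac k2V_g\phi^2
$$
where $\phi>0$. Let $v=\phi^\theta$ with
$\theta=\frac{n-2}{2k}=1-\frac1{2k}$, and let $u=e^{(n-2)\sigma/2}$. The last
inequality and \eqref{cl} give
$$
\frac{\Delta v}v\geq\frac{n-2}4V_g
+\theta\Big(\frac1{k+1}-\frac1{2k}\Big)\|\n\log\phi\|^2,\qquad
\frac{\Delta u}u\leq\frac{n-2}4V_g.
$$
Hence $\dv(u^2\n(v/u))=u\Delta v-v\Delta u\geq0$ where $\phi>0$. By the strong
maximum principle, $v/u$ is a positive constant. Since $k\geq2$, the two
inequalities then force $\n\phi=0$. So $u$, and with it $y$, is constant, which
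is a contradiction.\qed
\vspace{1.5ex}

\noindent\emph{Proof of Theorem \ref{th2}:}
Let $F=f$ if $c=0$. If $c=1$, let $F$ be the composition of $f$ with the
inclusion $\Sf^{n+m}\subset\R^{n+m+1}$. Then $\a_F=\a_f-c\<\cdot,\cdot\>F$, and
part $(ii)$ of Proposition \ref{alg} gives
$$
\Theta_F(P)=\Theta_f(P)-cpq\leq0\quad\text{for }k\leq p\leq n-k.
$$
Suppose that $M^n$ is not $k$-compressible. By Theorem \ref{crit} with $u=1$,
there is a $p$ in this range such that every tangent space contains a $p$-plane
with $\Theta_F(P)=0$. Replacing $P$ by $P^\perp$, we may assume $p\leq n/2$.

By Proposition \ref{alg}, we have $S=a(n,k,H,c)$ everywhere, and $\a_F$ has the
form \eqref{block} with the orthogonal vectors $\tilde\eta_i=\eta_i-cF$. By
Proposition \ref{prod}, $F$ is a standard embedding of
$\Sf^p(r_1)\times\Sf^q(r_2)$ with center $z$, where $r_i=1/\|\tilde\eta_i\|$.
In particular $\eta_1\neq\eta_2$. If $k=n/2$, we are in case $(iii)$.

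Let $k<n/2$, and work at one point. Either $H=0$, or $p=k$ and $\eta_1-\eta_2$
is a negative multiple of $\Hv$. In both cases $\eta_1=\lambda\xi$ and
$\eta_2=\mu\xi$ for a unit normal $\xi$, and $\lambda\mu=-c$. For $c=0$ this
contradicts $\tilde\eta_1\neq0\neq\tilde\eta_2$. So $c=1$.

Since $(\lambda-\mu)F=\mu\tilde\eta_1-\lambda\tilde\eta_2$, the center $z$ lies
in the span of $\tilde\eta_1$ and $\tilde\eta_2$. But
$\<z,\tilde\eta_i\>=\<F,\tilde\eta_i\>+1=0$, and so $z=0$. Thus $f$ is the
standard embedding of $\mathbb T^n_p(r_1)$ in a totally geodesic $\Sf^{n+1}$.
Finally,
$$
n\<\Hv,\eta_1-\eta_2\>=p(1+\lambda^2)-q(1+\mu^2)
=\frac p{r_1^2}-\frac q{1-r_1^2}.
$$
If $H=0$, this gives $r_1^2=p/n$, which is case $(i)$. Otherwise $p=k$ and
$r_1^2>k/n$, which is case $(ii)$.\qed
\vspace{1.5ex}

\noindent\emph{Proof of Corollaries \ref{cor1} and \ref{cor2}:}
For $k=1$ we have $\e=0$ for all $n\geq3$. So Corollary \ref{cor1} follows from
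Theorem \ref{th1} and Lemma \ref{top}.

In Corollary \ref{cor2}, case $(iii)$ of Theorem \ref{th2} cannot occur, and so
$M^n$ is $2$-compressible. By Lemma \ref{top}, $\pi_1(M^n)$ is free and
$\pi_p(M^n)=0$ for $2\leq p\leq n/2$. Gadgil and Seshadri
\cite[Theorem 1.3]{GS} proved that a closed orientable smooth manifold of
dimension $n\geq5$ with these properties is homeomorphic to the connected sum of
$r$ copies of $\Sf^1\times\Sf^{n-1}$, where $r$ is the rank of $\pi_1$. For
$r=0$ the manifold is a homotopy sphere, hence homeomorphic to $\Sf^n$ by
Smale's theorem.\qed

\end{document}
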